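\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Lap}{\mathrm{L}}
\newcommand{\Av}{\mathrm{E}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{A short proof of global hypercontractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Keevash, Lifshitz, Long and Minzer proved that a constant amount of noise
suffices for $(4,2)$-hypercontractivity on the $p$-biased cube, however
small $p$ may be, provided that the function has small generalised
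influences. We give a half-page proof of their theorem. Once vector-valued
functions are allowed, the statement follows by a single induction on the
number of coordinates, using only an elementary estimate for one biased bit.
In particular, no other hypercontractive inequality is needed.

With weights added, the same induction determines the largest correlation for
which the theorem holds: the original value $1/5$ can be raised to
$0.4907\ldots$ and no further. The method also applies to all real exponents
$q\ge2$ and all finite product spaces, where it recovers the optimal order
$(\log q)/q$ found by Keller, Lifshitz and Marcus.
\end{abstract}

\section*{Introduction}

The hypercontractive inequality of Bonami \cite{Bonami}, Gross \cite{Gross}
and Beckner \cite{Beckner} is a basic tool for studying functions on the
cube $\{0,1\}^n$ under the uniform measure. Its most familiar case, which
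compares the $4$-norm with the $2$-norm, can be proved in a few lines by
induction on $n$ (see \cite[Section 9.1]{OD}).

Under the $p$-biased measure the inequality deteriorates as $p\to0$, as one
sees from the function $f(x)=x_1$. Keevash, Lifshitz, Long and Minzer
\cite{KLLM} discovered that such `local' behaviour is the only obstruction:
functions with small generalised influences satisfy a hypercontractive
inequality whose constants do not depend on $p$. This is the main theorem of
their paper, and it drives their results on sharp thresholds, noise
sensitivity and hypergraph Tur\'an numbers.

\subsection*{Main contribution}

We show that the global inequality has a proof about as short as the textbook
proof of the classical one. The point is to choose the right induction
hypothesis, which is the theorem itself for functions with values in a
Euclidean space. This gives the following.
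\begin{itemize}
\item A self-contained proof of the main theorem of \cite{KLLM}, with a
better constant. The whole argument consists of two identities, one estimate
for a single bit, and the induction (Section \ref{sec:hyp}).
\item The exact range of noise rates for which that theorem is true.
To our knowledge this was not previously known.
\item One inequality for general norms and product spaces, which implies both
the generalisations in \cite{KLLM} and the sharp hypercontractive inequality
of Keller, Lifshitz and Marcus \cite{KLM}.
\end{itemize}

\subsection*{Previous work}

The earlier proofs known to us all transfer the problem to a setting where
classical hypercontractivity is available.
The original proof \cite{KLLM} replaces biased bits by uniform bits one at a
time, by means of hybrid functions and hybrid noise operators. An induction
collects the errors into a sum over all derivatives, the classical inequality
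is applied to each term, and further noise is spent to evaluate the sum.
O'Donnell and Zhao \cite{Zhao}, who independently obtained a version with a
different notion of globalness, reach the uniform cube through
symmetrisation; Hopkins \cite{Hopkins} extended their argument to even
exponents and to high dimensional expanders. Keller, Lifshitz and Marcus
\cite{KLM} encode the function in Gaussian space, tensorise a one-dimensional
comparison, and apply Gaussian hypercontractivity. Gur, Lifshitz and Liu
\cite{GLL} combine the classical inequality with an induction on the degree
$d$; this loses a factor $d^{O(d)}$, so does not give a constant noise rate.
The proof in Section \ref{sec:hyp} needs no auxiliary measure, no sum over
derivatives, and no classical inequality.

Several of our ingredients have precedents. Splitting off the last coordinate
is the first step of the usual proof of Bonami's lemma.
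Lemma \ref{lem:bit} is a vector form of the computation behind the
replacement step of \cite{KLLM}, where the error is likewise charged to a
derivative. Lemma \ref{lem:step} is a one-step inequality of Rosenthal type,
of a kind familiar from martingale theory (compare \cite{Osekowski,Pinelis}).
The closest precedent for the use of vectors is a remark of Gin\'e,
Lata{\l}a and Zinn \cite[end of Section 2.2]{GLZ}, who indicate how to bound
the moments of decoupled $U$-statistics by induction on their order, viewing
partial sums as $L^2$-valued variables and applying a Banach space Rosenthal
inequality. What we add is the observation that the globalness hypothesis
passes intact to the right vector-valued function, so that the global
inequality can serve as its own induction hypothesis.

\subsection*{Structure of the paper}

Section \ref{sec:results} contains the definitions and statements.
The main theorem is proved in Section \ref{sec:hyp}, and a reader who wants
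only that proof can stop there. The last two sections are independent of each
other: Section \ref{sec:opt} finds the optimal noise rate, and
Section \ref{sec:gen} treats general norms and product spaces.

\section{Results}\label{sec:results}

\subsection{Hypercontractivity of global functions}

Fix $p\in(0,\frac12]$, and give $\{0,1\}^n$ the measure $\mu_p$ under which
the coordinates are independent and equal to $1$ with probability $p$.
We consider functions $f\colon\{0,1\}^n\to\R^m$, and write
$\|f\|_q=(\E|f|^q)^{1/q}$, where $|\cdot|$ is the Euclidean norm.
For $m=1$ the next two definitions are those of \cite{KLLM}.

\begin{defn}[Noise operator]
For $\rho\in[0,1]$ we let $\T_\rho f(x)=\E[f(\mathbf y)]$, where
independently for each $i$ the bit $\mathbf y_i$ equals $x_i$ with
probability $\rho$, and is otherwise a fresh $p$-biased bit.
\end{defn}

\begin{defn}[Generalised influences]
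Let $f_{S\to x}$ denote $f$ with the coordinates in $S\sub[n]$ fixed to $x$.
Put $\Delta_if=f_{i\to1}-f_{i\to0}$, let $\Delta_S$ be the composition of the
commuting operators $\Delta_i$ for $i\in S$, and define
\[ \I_S(f)=\|\Delta_Sf\|_2^2. \]
In particular, $\I_\emptyset(f)=\|f\|_2^2$. The function $f$ has
\emph{$\beta$-small generalised influences} if
$\I_S(f)\le\beta\|f\|_2^2$ for every $S\sub[n]$.
\end{defn}

The theorem that we set out to prove is the following.

\begin{thm}[{\cite[Theorem 1.3]{KLLM}}]\label{thm:KLLM}
If $f\colon(\{0,1\}^n,\mu_p)\to\R$ has $\beta$-small generalised influences
then $\|\T_{1/5}f\|_4\le\beta^{1/4}\|f\|_2$.
\end{thm}

It is the case $m=1$, $\rho=1/5$, $M=\beta\|f\|_2^2$ of our main result.

\begin{thm}\label{thm:main}
Let $0\le\rho\le2/5$. Suppose that $f\colon(\{0,1\}^n,\mu_p)\to\R^m$ has
$\I_S(f)\le M$ for every $S\sub[n]$. Then
\[ \|\T_\rho f\|_4^4\le M\|f\|_2^2. \]
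\end{thm}

\subsection{The optimal noise rate}

We chose the constant $2/5$ to keep the proof as simple as possible. A small
change in the induction gives the best constant. Let $\tau=2\cos(\pi/9)$,
so that $\tau^3=3\tau+1$, and let
\[ \rho_*=(1+3\tau+3\tau^2)^{-1/4}=0.4907\ldots. \]

\begin{thm}\label{thm:opt}
Let $\rho\in[0,1]$. Theorem \ref{thm:KLLM} holds with $\rho$ in place of
$1/5$, for all $n$, $p$, $\beta$ and $f$, if and only if $\rho\le\rho_*$.
\end{thm}

For comparison, the classical inequality on the uniform cube holds precisely
when $\rho\le1/\sqrt3=0.577\ldots$.

\subsection{General norms and product spaces}

Let $(\Omega,\nu)=\prod_{i=1}^n(\Omega_i,\nu_i)$ be a product of finite
probability spaces, each with at least two points and with no point of
measure zero. Write $\Av_i$ for averaging over the $i$th coordinate, and set
\[
\Lap_i=\mathrm{Id}-\Av_i,\qquad
\Lap_S=\prod_{i\in S}\Lap_i,\qquad
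\T_\rho=\prod_{i}(\Av_i+\rho\Lap_i).
\]
On the cube this agrees with the earlier definition of $\T_\rho$. For
$x\in\Omega_S=\prod_{i\in S}\Omega_i$, the \emph{derivative}
$\D_{S,x}f=(\Lap_Sf)_{S\to x}$ is a function of the coordinates outside $S$.
We write $\E_x$ for expectation over $x\in\Omega_S$ under the product
measure. Finally, for real $q\ge2$ let
\[ \rho_q=\frac{1+\log q}{4q}, \]
where the logarithm is natural.

\begin{thm}\label{thm:gen}
Let $q\ge2$, $0\le\rho\le\rho_q$ and $f\colon\Omega\to\R^m$. Then
\begin{equation}\label{eq:gen}
\|\T_\rho f\|_q^q\le\sum_{S\sub[n]}2^{-|S|}\,
\E_x\|\T_{1/\sqrt2}\D_{S,x}f\|_2^q.
\end{equation}
In particular, if $\|\D_{S,x}f\|_2\le\gamma$ for all $S$ and $x$ then
$\|\T_\rho f\|_q^q\le\gamma^{q-2}\|f\|_2^2$.
\end{thm}

Bounds by sums of derivatives, similar to \eqref{eq:gen}, appear in
\cite{KLLM} and \cite[Theorem 4.1]{KLM}. In Section \ref{sec:cons} we deduce
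from Theorem \ref{thm:gen} the general inequalities of \cite{KLLM}, which were
proved there for $\rho$ of order $q^{-3/2}$, and the main hypercontractive
inequality of \cite{KLM}. It is shown in \cite{KLM} that the order
$(\log q)/q$ cannot be improved.

\section{Hypercontractivity and generalised influences}\label{sec:hyp}

In this section we prove Theorem \ref{thm:main}. The idea is to write
$f=g+\chi_nh$, where $\chi_n$ is the normalised last bit. On expanding the
fourth power of $\T_\rho f$ we meet the mixed term
$\E[|\T_\rho g|^2|\T_\rho h|^2]$. The classical proof separates its two
factors by Cauchy--Schwarz, but here that would give a bound linear in
$\|h\|_2$, whereas we need a quadratic one. Instead we keep the two factors
together, as part of the fourth moment of one function with twice as many
components.

\subsection*{Notation}

Let $\sigma=\sqrt{p(1-p)}$ and $\chi_i=(x_i-p)/\sigma$. Then $\E\chi_i=0$,
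$\E\chi_i^2=1$ and $|\chi_i|\le\sigma^{-1}$, so $\E\chi_i^4\le\sigma^{-2}$.
For $n\ge1$, any $f\colon\{0,1\}^n\to\R^m$ can be written as $f=g+\chi_nh$,
where $g=(1-p)f_{n\to0}+pf_{n\to1}$ and $h=\sigma\Delta_nf$ are functions on
$\{0,1\}^{n-1}$. Noise acts independently on the coordinates and multiplies
$\chi_n$ by $\rho$, so
\begin{equation}\label{eq:noise}
\T_\rho f=\T_\rho g+\rho\chi_n\T_\rho h.
\end{equation}
For $S\sub[n-1]$ we have $\Delta_Sf=\Delta_Sg+\chi_n\Delta_Sh$ and
$\Delta_{S\cup\{n\}}f=\sigma^{-1}\Delta_Sh$, so
\begin{equation}\label{eq:inf}
\I_S(g)+\I_S(h)=\I_S(f)
\qquad\text{and}\qquad
\I_S(h)=\sigma^2\,\I_{S\cup\{n\}}(f).
\end{equation}
Taking $S=\emptyset$ gives $\|g\|_2^2+\|h\|_2^2=\|f\|_2^2$.

\subsection*{The induction}

We start with the estimate for one bit.

\begin{lem}\label{lem:bit}
If $a,b\in\R^m$ and $0\le\rho\le2/5$ then
\[
\E|a+\rho\chi_nb|^4\le
\big(|a|^2+\tfrac45|b|^2\big)^2+\tfrac15\sigma^{-2}|b|^4.
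\]
\end{lem}

\begin{proof}
We have $|a+\rho\chi_nb|^2=|a|^2+u+v$, where
$u=2\rho\chi_n\langle a,b\rangle$ and $v=\rho^2\chi_n^2|b|^2$ satisfy
\[
\E u=0,\qquad \E v=\rho^2|b|^2,\qquad
\E u^2\le4\rho^2|a|^2|b|^2,\qquad \E v^2\le\rho^4\sigma^{-2}|b|^4.
\]
Squaring and using $(u+v)^2\le2u^2+2v^2$, we get
\[
\E|a+\rho\chi_nb|^4\le|a|^4+10\rho^2|a|^2|b|^2+2\rho^4\sigma^{-2}|b|^4.
\]
This suffices, as $10\rho^2\le\frac85$ and $2\rho^4\le\frac15$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $n$, for all $m$ and $M$ at once. If $n=0$ then $f$ is a
constant vector with $|f|^2=\I_\emptyset(f)\le M$, so $|f|^4\le M|f|^2$.

For $n\ge1$, write $f=g+\chi_nh$ and consider
\[ F=\big(g,\sqrt{4/5}\,h\big)\colon\{0,1\}^{n-1}\to\R^{2m}. \]
By \eqref{eq:inf}, every $S\sub[n-1]$ has
$\I_S(F)=\I_S(g)+\frac45\I_S(h)\le M$ and $\I_S(h)\le\sigma^2M$.
In view of \eqref{eq:noise}, we can apply Lemma \ref{lem:bit} with
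$a=\T_\rho g$ and $b=\T_\rho h$ at each point of $\{0,1\}^{n-1}$, noting that
$|a|^2+\frac45|b|^2=|\T_\rho F|^2$. Averaging, and then applying the induction
hypothesis to $F$ and to $h$, we obtain
\begin{align*}
\|\T_\rho f\|_4^4
&\le\|\T_\rho F\|_4^4+\tfrac15\sigma^{-2}\|\T_\rho h\|_4^4\\
&\le M\big(\|g\|_2^2+\tfrac45\|h\|_2^2\big)
 +\tfrac15\sigma^{-2}\cdot\sigma^2M\|h\|_2^2
=M\|f\|_2^2.\qedhere
\end{align*}
\end{proof}

This completes the proof of Theorem \ref{thm:KLLM}.

\subsection*{Functions of low degree}

Applications usually call for a version for polynomials of low degree, which
follows in the standard way. The products $\chi_J=\prod_{i\in J}\chi_i$ form
an orthonormal basis, and for a real function $f=\sum_J\hat f(J)\chi_J$,
iterating \eqref{eq:noise} and \eqref{eq:inf} gives
\begin{equation}\label{eq:fourier}
\T_\rho f=\sum_J\rho^{|J|}\hat f(J)\chi_J
\qquad\text{and}\qquad
\I_S(f)=\sigma^{-2|S|}\sum_{J\supseteq S}\hat f(J)^2.
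\end{equation}

\begin{cor}
If $f\colon\{0,1\}^n\to\R$ has degree at most $d$ and $\I_S(f)\le\delta$
whenever $|S|\le d$, then $\|f\|_4\le(5/2)^d\delta^{1/4}\|f\|_2^{1/2}$.
\end{cor}

\begin{proof}
Let $\tilde f=\sum_J(5/2)^{|J|}\hat f(J)\chi_J$. By \eqref{eq:fourier} we have
$f=\T_{2/5}\tilde f$, $\|\tilde f\|_2^2\le(5/2)^{2d}\|f\|_2^2$ and
$\I_S(\tilde f)\le(5/2)^{2d}\delta$ for all $S$.
Now apply Theorem \ref{thm:main} to $\tilde f$.
\end{proof}

\section{The optimal noise rate}\label{sec:opt}

Here we prove Theorem \ref{thm:opt}. Some slack was left in the previous
section when we bounded $\I_S(g)+\frac45\I_S(h)$ by $M$. To remove it we keep
the pair $(g,h)$ unscaled, and record the scaling in separate weights.

\begin{lem}\label{lem:weights}
Let $0\le\rho\le\rho_*$ and $w_1,\dots,w_m\ge0$. Suppose that
$f=(f_1,\dots,f_m)\colon\{0,1\}^n\to\R^m$ has $\I_S(f)\le M$ for every
$S\sub[n]$. Then
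\[
\E\Big[\Big(\sum_jw_j(\T_\rho f_j)^2\Big)^2\Big]
\le M\sum_jw_j^2\|f_j\|_2^2.
\]
\end{lem}

\begin{proof}
In the proof of Lemma \ref{lem:bit} we now use
$(u+v)^2\le(1+\frac1{2\tau})u^2+(1+2\tau)v^2$. The coefficient of
$\rho^2|a|^2|b|^2$ becomes $6+2/\tau=2\tau^2$, so
\begin{equation}\label{eq:bit+}
\E|a+\rho\chi_nb|^4\le\big(|a|^2+\kappa|b|^2\big)^2+\lambda\sigma^{-2}|b|^4,
\qquad\text{where }\kappa=\tau^2\rho^2,\ \ \lambda=(1+2\tau)\rho^4.
\end{equation}
As $\tau^4=3\tau^2+\tau$, we have $\kappa^2+\lambda=(\rho/\rho_*)^4\le1$.

Again we use induction on $n$. For $n=0$, Cauchy--Schwarz gives
$(\sum_jw_jf_j^2)^2\le|f|^2\sum_jw_j^2f_j^2$, and $|f|^2\le M$.
For $n\ge1$, write $f=g+\chi_nh$ and apply \eqref{eq:bit+} with
$a_j=\sqrt{w_j}\,\T_\rho g_j$ and $b_j=\sqrt{w_j}\,\T_\rho h_j$. This bounds
the left hand side of the lemma by
\[
\E\Big[\Big(\sum_jw_j(\T_\rho g_j)^2+\sum_j\kappa w_j(\T_\rho h_j)^2\Big)^2\Big]
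+\lambda\sigma^{-2}\,\E\Big[\Big(\sum_jw_j(\T_\rho h_j)^2\Big)^2\Big].
\]
By \eqref{eq:inf}, the generalised influences of $(g,h)$ are at most $M$, and
those of $h$ are at most $\sigma^2M$. We apply the induction hypothesis to
$(g,h)$ with weights $(w,\kappa w)$, and to $h$ with weights $w$. The
resulting bound is
\[
M\sum_jw_j^2\big(\|g_j\|_2^2+(\kappa^2+\lambda)\|h_j\|_2^2\big)
\le M\sum_jw_j^2\|f_j\|_2^2.\qedhere
\]
\end{proof}

For the converse we test the inequality on the elementary symmetric
polynomials, which we handle all together through their generating function.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
If $\rho\le\rho_*$ we apply Lemma \ref{lem:weights} with $m=1$ and $w_1=1$.

Conversely, suppose that Theorem \ref{thm:KLLM} holds for some $\rho>0$ in
place of $1/5$. Fix $p\in(0,\frac12]$ and $t>0$, and for $0\le k\le n$ let
$e_k=\sigma^k\sum_{|J|=k}\chi_J$. By \eqref{eq:fourier}, $\I_S(e_k)=0$ for
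$|S|>k$, and otherwise
\[
\I_S(e_k)=\binom{n-|S|}{k-|S|}\sigma^{2(k-|S|)}\le(1+\sigma^2)^n.
\]
Our assumption therefore gives
\[
\|t^k\T_\rho e_k\|_4^4
\le(1+\sigma^2)^n\binom nk(t^4\sigma^2)^k
\le(1+\sigma^2)^n(1+t^4\sigma^2)^n.
\]
Since $\sum_kt^k\T_\rho e_k=\prod_{i}(1+\rho t(x_i-p))$, independence and the
triangle inequality yield
\[
\Big(\E\big[(1+\rho t(x_1-p))^4\big]\Big)^n
\le(n+1)^4(1+\sigma^2)^n(1+t^4\sigma^2)^n.
\]
Taking $n$th roots and letting $n\to\infty$, we find that
\[ \E\big[(1+\rho t(x_1-p))^4\big]\le(1+\sigma^2)(1+t^4\sigma^2). \]
Now let $p\to0$. We have $\E[(x_1-p)^j]=p+O(p^2)$ for $j=2,3,4$, so comparing
the terms of order $p$ gives
\[ 6(\rho t)^2+4(\rho t)^3+(\rho t)^4\le1+t^4. \]
Finally, we take $t=1/(\rho\tau)$ and multiply by $\tau^4$ to get
$\rho^{-4}\ge6\tau^2+4\tau+1-\tau^4=\rho_*^{-4}$.
\end{proof}

\section{General hypercontractivity}\label{sec:gen}

In this section we prove Theorem \ref{thm:gen} and then derive its
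consequences. The induction is that of Section \ref{sec:hyp}, except that $F$
now has a block of components for each value of the last coordinate.

\subsection{The induction for general norms}

The following estimate takes the place of Lemma \ref{lem:bit}.

\begin{lem}\label{lem:step}
Let $q\ge2$ and $0\le\rho\le\rho_q$. Let $a\in\R^m$, and let $\mathbf b$ be a
random vector in $\R^m$ with mean zero that takes finitely many values. Then
\[
\E|a+\rho\mathbf b|^q\le
\big(|a|^2+\tfrac12\E|\mathbf b|^2\big)^{q/2}+\tfrac12\E|\mathbf b|^q.
\]
\end{lem}

\begin{proof}
The case $q=2$ is clear, so let $q>2$. The function $z\mapsto|z|^q$ is twice
continuously differentiable, and its second derivative in direction $b$ is at
most $q(q-1)|z|^{q-2}|b|^2$. By Taylor's theorem, for any $b\in\R^m$,
\begin{equation}\label{eq:taylor}
|a+\rho b|^q\le|a|^q+q\rho|a|^{q-2}\langle a,b\rangle
+\tfrac12q(q-1)\rho^2(|a|+\rho|b|)^{q-2}|b|^2.
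\end{equation}
Writing $s=1+\log q$, and using $s^2e^{-s/2}\le16e^{-2}$, we have
\[
2(q-1)\rho^2(1+2\rho)^{q-2}\le2q\rho^2e^{2q\rho}
\le\frac{s^2e^{s/2}}{8q}=\frac e8\,s^2e^{-s/2}\le\frac2e<1.
\]
As $|a|+\rho|b|\le(1+2\rho)\max\{|a|,|b|/2\}$ and $q2^{-q}\le\frac12$, the last
term of \eqref{eq:taylor} is thus at most
\[
\tfrac q4\max\{|a|,|b|/2\}^{q-2}|b|^2\le\tfrac q4|a|^{q-2}|b|^2+\tfrac12|b|^q.
\]
Now put $b=\mathbf b$ and take expectations. The linear term vanishes, and
convexity of $y\mapsto y^{q/2}$ gives
$|a|^q+\frac q4|a|^{q-2}\E|\mathbf b|^2\le(|a|^2+\frac12\E|\mathbf b|^2)^{q/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
We prove \eqref{eq:gen} by induction on $n$, for all $m$ at once. For $n=0$
both sides equal $|f|^q$. For $n\ge1$, let $g=\Av_nf$ and
$h_y=\D_{\{n\},y}f$ for $y\in\Omega_n$, viewed as functions of the first $n-1$
coordinates. Then $f(\cdot,y)=g+h_y$ and $\E_yh_y=0$, and
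$(\T_\rho f)(\cdot,y)=\T_\rho g+\rho\T_\rho h_y$. Consider
\[
F=\Big(g,\ \big(\sqrt{\nu_n(y)/2}\;h_y\big)_{y\in\Omega_n}\Big),
\]
which takes values in $\R^{m(1+|\Omega_n|)}$. Applying Lemma \ref{lem:step} at
each point of $\Omega_{[n-1]}$ and averaging, we obtain
\begin{equation}\label{eq:split}
\|\T_\rho f\|_q^q\le\|\T_\rho F\|_q^q+\tfrac12\E_y\|\T_\rho h_y\|_q^q.
\end{equation}
For $S\sub[n-1]$ and $x\in\Omega_S$ we have
$\D_{S,x}h_y=\D_{S\cup\{n\},(x,y)}f$ and, since $\E_yh_y=0$,
\[
\|\T_{1/\sqrt2}\D_{S,x}F\|_2^2
=\|\T_{1/\sqrt2}\D_{S,x}g\|_2^2+\tfrac12\E_y\|\T_{1/\sqrt2}\D_{S,x}h_y\|_2^2
=\|\T_{1/\sqrt2}\D_{S,x}f\|_2^2.
\]
So the induction hypothesis bounds the first term on the right of
\eqref{eq:split} by the part of the sum \eqref{eq:gen} with $n\notin S$, and
the second term by the part with $n\in S$. This proves \eqref{eq:gen}.

For the second statement we use the orthogonal (Efron--Stein) decomposition
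$f=\sum_Jf^{=J}$, where $f^{=J}=\Lap_J\prod_{i\notin J}\Av_if$. It gives
\begin{equation}\label{eq:sum}
\sum_S2^{-|S|}\,\E_x\|\T_{1/\sqrt2}\D_{S,x}f\|_2^2
=\sum_S\sum_{J\supseteq S}2^{-|J|}\|f^{=J}\|_2^2=\|f\|_2^2.
\end{equation}
As $\T_{1/\sqrt2}$ is a contraction on $L^2$, the hypothesis shows that each
term of \eqref{eq:gen} is at most $\gamma^{q-2}$ times the corresponding term
of \eqref{eq:sum}.
\end{proof}

\subsection{Consequences}\label{sec:cons}

Throughout this subsection $q\ge2$ is real, and
$\sigma_S=\prod_{i\in S}\sigma_i$. Note that $\rho_q\ge\frac12q^{-3/2}$, so the
range $\rho\le\rho_q$ contains the ranges allowed in the section on general
hypercontractivity in \cite[Part II]{KLLM}. We start with the inequality for
product spaces, proved there for even integers $q$.

\begin{cor}
Let $\sigma_i^2=p_i(1-p_i)$, where $p_i$ is the least measure of a point of
$\Omega_i$. If $0\le\rho\le\rho_q$ and $f\colon\Omega\to\R$ then
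$\|\T_\rho f\|_q^q\le\sum_S\sigma_S^{2-q}\|\Lap_Sf\|_2^q$.
\end{cor}

\begin{proof}
We have $\E_x\|\D_{S,x}f\|_2^2=\|\Lap_Sf\|_2^2$, and each $x\in\Omega_S$ has
measure at least $\sigma_S^2$. Hence
$\|\D_{S,x}f\|_2\le\sigma_S^{-1}\|\Lap_Sf\|_2$ for all $x$, and so
$\E_x\|\D_{S,x}f\|_2^q\le\sigma_S^{2-q}\|\Lap_Sf\|_2^q$.
Now apply \eqref{eq:gen}.
\end{proof}

Next come the inequalities of \cite{KLLM} for multilinear polynomials. Taking
$\mathbf Z_i=\chi_i$ and $\sigma_i=\sigma$ in the second of them gives
Theorem \ref{thm:KLLM} for general $q$-norms.

\begin{cor}
Let $\mathbf Z_1,\dots,\mathbf Z_n$ be independent real random variables with
$\E\mathbf Z_i=0$, $\E\mathbf Z_i^2\le1$ and
$\E|\mathbf Z_i|^q\le\sigma_i^{2-q}$, where $\sigma_i>0$. Given real
coefficients $(a_J)_{J\sub[n]}$, let $W_S=\sum_{J\supseteq S}a_J^2$ and
$M=\max_S\sigma_S^{-2}W_S$. For $0\le\rho\le\rho_q$, the random variable
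$\mathbf X=\sum_J\rho^{|J|}a_J\prod_{i\in J}\mathbf Z_i$ satisfies
\[
\E|\mathbf X|^q\le\sum_S\sigma_S^{2-q}W_S^{q/2}
\qquad\text{and}\qquad
\E|\mathbf X|^q\le M^{q/2-1}W_\emptyset.
\]
\end{cor}

\begin{proof}
We may assume that each $\mathbf Z_i$ takes finitely many values. Indeed,
$\mathbf Z_i$ is an almost sure limit of its conditional expectations on
finite subalgebras of the $\sigma$-algebra that it generates. These satisfy the
same hypotheses by Jensen's inequality, and Fatou's lemma lets us pass to the
limit. We may also discard any $\mathbf Z_i$ that is identically zero.

Let $(\Omega_i,\nu_i)$ be the law of $\mathbf Z_i$ and
$f(z)=\sum_Ja_J\prod_{i\in J}z_i$, so that $\mathbf X=\T_\rho f(\mathbf Z)$.
Then
\[
\|\T_{1/\sqrt2}\D_{S,x}f\|_2^2\le V_S\prod_{i\in S}x_i^2,
\qquad\text{where }V_S=\sum_{J\supseteq S}2^{-|J\sm S|}a_J^2\le W_S.
\]
So \eqref{eq:gen} gives
$\E|\mathbf X|^q\le\sum_S2^{-|S|}\sigma_S^{2-q}V_S^{q/2}$, which implies the
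first bound. The second follows from
$\sigma_S^{2-q}V_S^{q/2}\le M^{q/2-1}V_S$ and
$\sum_S2^{-|S|}V_S=W_\emptyset$.
\end{proof}

We finish with the inequality of Keller, Lifshitz and Marcus \cite{KLM}, in
which globalness is measured by restrictions. They state it for
$\rho\le(\log q)/(32rq)$.

\begin{cor}
Let $r\ge1$, and suppose that $f\colon\Omega\to\R$ has
$\|f_{S\to x}\|_2\le r^{|S|}\gamma$ for all $S$ and $x$. If
$0\le\rho\le(1+\log q)/(8rq)$ then
$\|\T_\rho f\|_q^q\le\gamma^{q-2}\|f\|_2^2$.
\end{cor}

\begin{proof}
Expand $\Lap_S=\sum_{J\sub S}(-1)^{|J|}\Av_J$, where
$\Av_J=\prod_{i\in J}\Av_i$. The function $(\Av_Jf)_{S\to x}$ is obtained by
averaging a restriction of $f$ on $S\sm J$, so its $2$-norm is at most
$r^{|S\sm J|}\gamma$. Hence $\|\D_{S,x}f\|_2\le(2r)^{|S|}\gamma$.
With $\eta=1/(2r)$, it follows that
$\D_{S,x}\T_\eta f=\eta^{|S|}\T_\eta\D_{S,x}f$ has $2$-norm at most $\gamma$.
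Since $\T_\rho=\T_{\rho/\eta}\T_\eta$ and $\rho/\eta\le\rho_q$, the corollary
follows by applying Theorem \ref{thm:gen} to $\T_\eta f$.
\end{proof}

\section*{Concluding remarks}

We have not revisited the applications in \cite{KLLM}. They rely only on the
statements of the hypercontractive inequalities, so the proofs above can be
substituted without further changes.

Two questions remain. The first is to find the analogue of $\rho_*$ for
exponents $q\ne4$; Theorem \ref{thm:gen} is sharp only up to a constant factor.
The second is whether a vector-valued induction can shorten the proofs of
global hypercontractivity on domains that are not products, such as the high
dimensional expanders of \cite{GLL,Hopkins}. There the identities
\eqref{eq:noise} and \eqref{eq:inf} would need approximate substitutes.

\begin{thebibliography}{99}

\bibitem{Beckner}
W.~Beckner, Inequalities in Fourier analysis,
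\emph{Ann. of Math.} 102 (1975), 159--182.

\bibitem{Bonami}
A.~Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$,
\emph{Ann. Inst. Fourier} 20 (1970), 335--402.

\bibitem{GLZ}
E.~Gin\'e, R.~Lata{\l}a and J.~Zinn, Exponential and moment inequalities for
$U$-statistics, in \emph{High Dimensional Probability II}, Birkh\"auser, 2000,
13--38. arXiv:math/0003228.

\bibitem{Gross}
L.~Gross, Logarithmic Sobolev inequalities,
\emph{Amer. J. Math.} 97 (1975), 1061--1083.

\bibitem{GLL}
T.~Gur, N.~Lifshitz and S.~Liu, Hypercontractivity on high dimensional
expanders, \emph{Proc. STOC 2022}. arXiv:2111.09375.

\bibitem{Hopkins}
M.~Hopkins, Hypercontractivity on HDX II: symmetrization and $q$-norms,
arXiv:2408.16687.

\bibitem{KLLM}
P.~Keevash, N.~Lifshitz, E.~Long and D.~Minzer, Global hypercontractivity and
its applications, arXiv:2103.04604. See also Hypercontractivity for global
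functions and sharp thresholds, \emph{J. Amer. Math. Soc.} 37 (2024),
245--279.

\bibitem{KLM}
N.~Keller, N.~Lifshitz and O.~Marcus, Sharp hypercontractivity for global
functions, arXiv:2307.01356.

\bibitem{OD}
R.~O'Donnell, \emph{Analysis of Boolean Functions},
Cambridge University Press, 2014.

\bibitem{Osekowski}
A.~Os\k{e}kowski, A note on the Burkholder--Rosenthal inequality,
\emph{Bull. Pol. Acad. Sci. Math.} 60 (2012), 177--185.

\bibitem{Pinelis}
I.~Pinelis, Optimum bounds for the distributions of martingales in Banach
spaces, \emph{Ann. Probab.} 22 (1994), 1679--1706.

\bibitem{Zhao}
Y.~Zhao, \emph{Generalizations and Applications of Hypercontractivity and
Small-Set Expansion}, PhD thesis, Carnegie Mellon University, 2021.

\end{thebibliography}

\end{document}
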